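\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{problem}{\bf Problem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{{\rm Aff}^+}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ep}{\varepsilon}

\title[Holomorphic sections and periodic points]{Veech holomorphic families of Riemann surfaces, periodic points, and the growth of the number of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Veech holomorphic family of Riemann surfaces of type $(g,n)$ over a base of type $(p,k)$ has at most $160(3g-3+n)(2p-2+k)^{2/3}$ holomorphic sections, understood in the orbifold sense. Neither exponent can be lowered. If the Veech group is non-arithmetic, there are at most $22(g-1)+5n$ sections, whatever the base is. This follows from a bound for periodic points: a non-arithmetic Veech translation surface of genus $g$ has at most $12(g-1)$ of them, and in every genus there is one with at least $8(g-1)$.
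\end{abstract}

\maketitle

\section{Introduction}

A holomorphic family $(M,\pi,B)$ of Riemann surfaces of type $(g,n)$ over a surface $B$ of finite type can be viewed as a curve over a function field. Its holomorphic sections are then solutions of a Diophantine equation. A locally non-trivial family has only finitely many sections; see Imayoshi and Shiga \cite{IS88} for a proof by Teichm\"uller theory. We ask how large this number can be for the families which lie over Teichm\"uller curves.

Let $(X,q)$ be a flat surface of type $(g,n)$ whose Veech group is a lattice. Every subgroup $\Gamma$ of finite index gives a Veech holomorphic family over a surface $B$ of some type $(p,k)$. Shinomiya \cite{Shi12} introduced these families and related their sections to a subset $S(\Gamma)$ of $X$. By estimating $\sharp S(\Gamma)$ he obtained the bound
\[
32\pi(2p-2+k)(3g-3+n)^2(3g-2+n)-2g+2
\]
when $q$ has a simple Jenkins-Strebel direction \cite[Theorem 7.1]{Shi12}. Without that hypothesis he later obtained \cite[Theorem 3.1]{Shi14}
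\[
32\pi(2p-2+k)(3g-3+n)^2\Bigl\{2(3g-3+n)+3\exp\Bigl(\tfrac5e(3g-3+n)\Bigr)\Bigr\}.
\]
We prove that, for all Veech holomorphic families,
\[
\sharp S(\Gamma)\le 160\,(3g-3+n)\,(2p-2+k)^{2/3}
\]
(Theorem \ref{thmA}). This is smaller than both bounds for all $g,n,p,k$, and each of the exponents $1$ and $2/3$ is best possible. At the cone points of the base we understand sections in the orbifold sense; see subsection \ref{families}.

The points of $S(\Gamma)$ are periodic, that is, they have finite orbits under the affine group. Gutkin, Hubert and Schmidt \cite{GHS03} proved that a non-arithmetic Veech surface has finitely many periodic points, and Shinomiya \cite{Shi16} bounded their number in terms of the type of the surface and the signature of the Veech group. M\"oller \cite{Mol06b} showed that periodic points are torsion points of a factor of the Jacobian. With a theorem of Buium \cite{Bui94}, this gave him a bound depending only on $g$, but growing very fast. When the trace field has degree $g$, the work of Looper, Silverman and Wilms \cite{LSW21} gives the bound $16g^2+32g+124$. The periodic points have also been determined for several classes of surfaces \cite{Mol06b,ASZ20,Fre22}.

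We prove a linear bound with no assumption on the degree of the trace field. A non-arithmetic Veech translation surface of genus $g$ with set of zeros $Z$ has at most
\[
8g-8+2\,\sharp Z\ \le\ 12(g-1)
\]
periodic points, the zeros included (Theorem \ref{thmB}). For a non-arithmetic flat surface of type $(g,n)$ the bound is $22(g-1)+5n$ (Theorem \ref{thmC}), so the number of sections is bounded independently of $B$. Examples show that $12$ cannot be replaced by less than $8$, nor $22$ by less than $14$. Thus the order of growth is determined, but we have not determined the best constants. A step of the proof is that the periodic points inside a cylinder all lie on one closed geodesic (Theorem \ref{oneleaf}).

The proof of the linear bound rests on M\"oller's theorems \cite{Mol06a,Mol06b}. Degeneration to a cusp was used in \cite{Mol06b} to find the periodic points in genus two. Differentiating abelian integrals with respect to the parameter is an idea of Manin \cite{Man63}, and counting their zeros on annuli by leading terms is familiar from the $p$-adic setting \cite{KRZB16}.

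Section \ref{prelim} fixes the notation and states the results that we quote. Section \ref{general} proves the bound for all families. Section \ref{cusp} studies a Galois conjugate differential near a cusp, and section \ref{periodic} uses it to count periodic points. Section \ref{examples} contains the examples.

\section{Preliminaries}\label{prelim}

Let $X$ be a Riemann surface of type $(g,n)$ with $3g-3+n>0$, and let $\bar X$ be its compactification.

\subsection{Flat surfaces and Veech groups}
A non-zero integrable holomorphic quadratic differential $q$ makes $X$ a flat surface. Let $C\subset\bar X$ consist of the zeros of $q$ and the punctures. The affine group $\Aff(X,q)$ consists of the orientation preserving homeomorphisms of $X$ which are affine in the flat charts. The derivative map $D:\Aff(X,q)\to{\rm PSL}(2,\mathbb R)$ has finite kernel, and its image is the Veech group $\Gamma(X,q)$.

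We always assume that $\Gamma(X,q)$ is a lattice, and call $(X,q)$ a Veech surface. By Veech \cite{Vee89}, the direction of any saddle connection is then fixed by a parabolic element, and the surface decomposes into cylinders in this direction. The same is true after marking finitely many points, provided that the Veech group of the marked surface is still a lattice.

A \emph{prong} is the germ of a horizontal ray. A point with cone angle $j\pi$ has $j$ prongs. By the Gauss--Bonnet formula, the number of prongs at the points of $C$ is
\begin{equation}\label{prongs}
\Pi=4g-4+2\,\sharp C .
\end{equation}
Since $q$ has at most $4g-4+n$ zeros in $X$, we have $\Pi\le4(3g-3+n)$.

\begin{definition}[Periodic points, arithmeticity]
A point of $X$ is periodic if its orbit under $\Aff(X,q)$ is finite. In particular, the zeros of $q$ in $X$ are periodic. The surface is arithmetic if $\Gamma(X,q)$ is commensurable with a conjugate of ${\rm PSL}(2,\mathbb Z)$.
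\end{definition}

\subsection{Veech holomorphic families}\label{families}
For $t\in\HH$, replacing each flat coordinate $x+iy$ by $x+ty$ gives a Riemann surface $X_t$. These surfaces form a holomorphic family $\widehat M\to\HH$ over a Teichm\"uller disk. The underlying space of $\widehat M$ is $\HH\times X$, and each $\HH\times\{a\}$ is a holomorphic section. An affine map with derivative $A$ is a conformal map $X_t\to X_{\bar A(t)}$, where $\bar A$ is the conjugate of $A$ by ${\rm diag}(-1,1)$. Hence $\Aff(X,q)$ acts on $\widehat M$.

Let $\Gamma<\Gamma(X,q)$ have finite index. Remove the elliptic fixed points of $\bar\Gamma$ from $\HH$ to get $\HH^*$, and put $B=\HH^*/\bar\Gamma$. Let $(p,k)$ be the type of $B$, and let $k_0\le k$ be the number of cusps of $\Gamma$. Then $k_0\geq1$ and
\begin{equation}\label{area}
0<{\rm Area}(\HH/\Gamma)\le2\pi(2p-2+k).
\end{equation}

\begin{definition}[Veech holomorphic families]
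Choose a lift $\chi:\pi_1(B)\to\Aff(X,q)$ of the natural surjection $\pi_1(B)\to\Gamma$. Pull $\widehat M$ back to the universal cover of $B$, and divide by $\pi_1(B)$ acting through $\chi$. The result $(M,\pi,B)$ is a Veech holomorphic family with monodromy $\chi$.
\end{definition}

A holomorphic section of $\pi$ lifts to a possibly multivalued section of $\widehat M$ over $\HH^*$. We take sections in the orbifold sense: the lift is required to be the restriction of a holomorphic section over $\HH$. If $\Gamma$ is torsion free, this is no condition. The set estimated in \cite{Shi12,Shi14} is
\[
S(\Gamma)=\{a\in X: D^{-1}(\Gamma)\,a=\Ker(D)\,a\}.
\]
All its points are periodic.

\begin{proposition}[{cf.\ \cite[Section 5]{Shi12}}]\label{sections}
The holomorphic sections of $(M,\pi,B)$ correspond bijectively to the points of $X$ fixed by $\chi(\pi_1(B))$. Their number is at most $\sharp S(\Gamma)$.
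\end{proposition}

\begin{proof}
We recall Shinomiya's argument. Let $t\mapsto(t,s(t))$ be a holomorphic section of $\widehat M$, and put $a=s(i)$. The surfaces $X_t-\{s(t)\}$ give a holomorphic map from $\HH$ to the Teichm\"uller space of $X-\{a\}$. By Royden's theorem \cite{Roy71}, it does not increase distances. So there is a quasiconformal map $X\to X_t$, homotopic to the identity and sending $a$ to $s(t)$, whose dilatation is at most that of the identity. The identity $X\to X_t$ is a Teichm\"uller map, and Teichm\"uller's uniqueness theorem gives $s(t)=a$.

This section descends to $B$ exactly when $\chi(\pi_1(B))$ fixes $a$. In that case $a\in S(\Gamma)$, because $D^{-1}(\Gamma)=\Ker(D)\cdot\chi(\pi_1(B))$.
\end{proof}

\begin{remark}
In \cite{Shi12} the relation between sections and $S(\Gamma)$ is stated with no condition at the cone points. For an arbitrary lift $\chi$, some condition is needed. The affine curves $y^2=x^3-\lambda x+\lambda$, $\lambda\ne0,27/4$, have $j$-invariant $6912\lambda/(4\lambda-27)$. They form a family of type $(1,1)$ with $\Gamma={\rm PSL}(2,\mathbb Z)$. Here $S(\Gamma)$ is empty, but the point $(1,1)$ lies on every fiber.
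\end{remark}

\subsection{Periods of Veech translation surfaces}\label{periods}
Let $X$ be compact and $q=\omega^2$, with $\omega=dx+i\,dy$. Then $\omega_t=dx+t\,dy$ is holomorphic on $X_t$. For a path $\delta$, put $x(\delta)=\int_\delta dx$ and $y(\delta)=\int_\delta dy$.

Let $\KK$ be the trace field of the Veech group. It is a totally real number field, and the periods of $\omega$ span a two-dimensional vector space over $\KK$; see \cite{KS00,Mol06a}. If the surface is non-arithmetic, then $\KK\neq\mathbb Q$. After a linear change of the flat coordinates, $x$ and $y$ are classes in $H^1(X,\KK)$. For an embedding $\sigma:\KK\to\mathbb R$, let $V^\sigma\subset H^1(X,\mathbb C)$ be the span of the conjugates $x^\sigma$ and $y^\sigma$.

\begin{theorem}[M\"oller {\cite[Section 2]{Mol06a}, \cite[Theorem 3.3]{Mol06b}}]\label{moller}
\mbox{}
\begin{enumerate}
\item The sum $V=\bigoplus_\sigma V^\sigma$ is direct, and each $V^\sigma$ is a sub-variation of Hodge structure of $H^1(X_t,\mathbb C)$, $t\in\HH$.
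\item The difference of two periodic points is torsion in the quotient of ${\rm Jac}(X_t)$ defined by $V$. That is, if a path $\delta$ joins two periodic points, there is $\gamma\in H_1(X,\mathbb Q)$ with $\int_\delta\eta=\int_\gamma\eta$ for all holomorphic forms $\eta$ on $X_t$ whose classes lie in $V$.
\end{enumerate}
\end{theorem}

Fix $\sigma\neq{\rm id}$. By (1), there is a unique holomorphic form $\eta_t$ on $X_t$ whose class is of the form $x^\sigma+\varphi(t)y^\sigma$. Both $\eta_t$ and $\varphi(t)$ depend holomorphically on $t$, and the meromorphic function $\rho_t=\eta_t/\omega_t$ is non-constant. Applying (2) to $\omega_t$ gives $x(\delta)=x(\gamma)$ and $y(\delta)=y(\gamma)$, so these numbers lie in $\KK$. Applying it to $\eta_t$ then gives
\begin{equation}\label{relative}
\int_\delta\eta_t=x(\delta)^\sigma+\varphi(t)\,y(\delta)^\sigma
\end{equation}
for every path $\delta$ which joins periodic points.

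\subsection{Lines determined by points in the plane}
We use the following form of the weak Dirac conjecture.

\begin{theorem}[Han \cite{Han17}]\label{han}
Let $\mathcal P\subset\mathbb R^2$ be a finite set which is not contained in a line. Some point of $\mathcal P$ lies on at least $\lceil\sharp\mathcal P/3\rceil+1$ of the lines that join two points of $\mathcal P$.
\end{theorem}

\section{Upper bound for all Veech holomorphic families}\label{general}

We keep the notation of subsection \ref{families}.

\begin{theorem}\label{thmA}
The cardinality of $S(\Gamma)$, and hence the number of holomorphic sections of $(M,\pi,B)$, is at most
\[
160\,(3g-3+n)\,(2p-2+k)^{2/3}.
\]
It is also at most $80\,(3g-3+n)\,k_0$.
\end{theorem}

We prove two estimates. One is good when $\Gamma$ has many cusps, and the other when it has few.

As in \cite{Shi12}, we pass to the flat surface $Y=\bar X/\Ker(D)$, on which $\Gamma$ acts by affine maps. Let $g'$ be its genus, and put $\kappa=\sharp\Ker(D)$. Let $C_1$ be the image of $C$, and let $C_2$ be the image of the set of points outside $C$ with non-trivial stabilizer in $\Ker(D)$. The set $C'=C_1\cup C_2$ is $\Gamma$-invariant and contains all cone points of $Y$. As in \eqref{prongs}, it carries
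\[
\Pi'=4g'-4+2\,\sharp C'
\]
prongs, and $\sharp C'\le\Pi'$. Let $F$ be the set of points of $Y-C'$ fixed by $\Gamma$. Then
\begin{equation}\label{SF}
\sharp S(\Gamma)\le\kappa\,(\sharp F+\sharp C').
\end{equation}

\begin{lemma}\label{quotient}
We have $\kappa\Pi'\le16(3g-3+n)$.
\end{lemma}

\begin{proof}
The group $\Ker(D)$ acts freely on the prongs, so $C_1$ carries $\Pi_1=\Pi/\kappa\ge1$ prongs. Each point of $C_2$ has cone angle $\pi$. Hence $\Pi_1+\sharp C_2=\Pi'\ge2\,\sharp C_2-2$. It follows that $\sharp C_2\le\Pi_1+2$ and $\Pi'\le2\Pi_1+2\le4\Pi_1$. Now use $\Pi\le4(3g-3+n)$.
\end{proof}

\begin{lemma}\label{lefschetz}
Suppose that $\Gamma$ contains a hyperbolic element with eigenvalues $\lambda>1$ and $\lambda^{-1}$, up to sign. Then $F$ is finite and
\[
\sharp F+\sharp C'\le\Bigl(\frac{\lambda+\lambda^{-1}}2+2\Bigr)\Pi'.
\]
\end{lemma}

\begin{proof}
Consider an affine map $h$ of a compact translation surface whose derivative has trace $\pm(\lambda+\lambda^{-1})$. Its fixed points are isolated. If the trace is negative, $h$ fixes no separatrix, and every fixed point has index $1$. If the trace is positive, regular fixed points have index $-1$ and the others have index at most $1$. Since $h^j$ multiplies lengths by $O(\lambda^j)$, the eigenvalues of $h$ on $H_1$ have modulus at most $\lambda$. We write $\Lambda(h)$ for the Lefschetz number.

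Let $h$ be the map of $Y$ given by the hyperbolic element. Suppose first that the quadratic differential of $Y$ is a square. The action of $h$ on $H_1(Y)$ is symplectic, so
\[
\sharp F\le|\Lambda(h)|+\sharp C'\le2+g'(\lambda+\lambda^{-1})+\sharp C'.
\]
In this case $g'\ge1$, and so each of $2$, $2g'$ and $2\,\sharp C'$ is at most $\Pi'$. The claim follows.

Otherwise, let $\widehat Y\to Y$ be the orientation double cover. The map $h$ has two lifts $h_+$ and $h_-$, whose derivatives have positive and negative trace. The two preimages of a point of $F$ are both fixed by one of these lifts. Let $H_1^-$ be the $(-1)$-eigenspace of the deck involution in $H_1(\widehat Y,\mathbb R)$. Then
\[
2\,\sharp F-2\,\sharp C'\le\Lambda(h_-)-\Lambda(h_+)=2\,{\rm tr}(h_+|H_1^-)\le2\lambda\dim H_1^-.
\]
By the Riemann--Hurwitz formula, $\dim H_1^-\le2g'-2+\sharp C'=\Pi'/2$. The claim follows from $\sharp C'\le\Pi'$.
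\end{proof}

The next proof is a variant of the horodisk argument in \cite[Section 7]{Shi12}. The difference is that all cusps are enlarged together.

\begin{proposition}\label{many}
We have
\[
\sharp F+\sharp C'\le\Bigl(\frac{{\rm Area}(\HH/\Gamma)^2}{2k_0^2}+3\Bigr)\Pi'.
\]
\end{proposition}

\begin{proof}
Let $a>{\rm Area}(\HH/\Gamma)/k_0$. At each parabolic fixed point, take the open horodisk whose quotient by the stabilizer has area $a$. If these horodisks were pairwise disjoint, $\HH/\Gamma$ would have area at least $k_0a$. So two of them meet. After a conjugation, their stabilizers are generated by
\[
\begin{pmatrix}1&c\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c>0.
\]
The horodisks are $\{\im t>c/a\}$ and a disk of diameter $a/c$ tangent to $\mathbb R$ at $0$. As they meet, $c<a$. The product of the two generators has trace $2+c^2$. Apply Lemma \ref{lefschetz}, and let $a$ decrease to ${\rm Area}(\HH/\Gamma)/k_0$.
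\end{proof}

For the second estimate we mark the finite set $C'\cup F$. Say that a point of this set \emph{sees} another if they are joined by a straight segment whose interior avoids $C'\cup F$.

\begin{lemma}\label{see}
Each point of $F$ sees at most $2k_0$ points of $F$. At most $k_0\Pi'$ points of $F$ are seen from $C'$.
\end{lemma}

\begin{proof}
The Veech group of the marked surface contains $\Gamma$. Hence the direction of each of its saddle connections is equivalent under $\Gamma$ to one of $k_0$ directions $\theta_1,\dots,\theta_{k_0}$, one for each cusp. The group $\Gamma$ fixes $F$ pointwise and preserves $C'$. So if $b\in F$ is seen from $b'\in F$, it is seen from $b'$ in one of the directions $\theta_j$. The same holds with $C'$ in place of $b'$. In a given direction there are two rays from $b'$ and $\Pi'$ rays from $C'$, and at most one point is seen along each ray.
\end{proof}

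\begin{proposition}\label{few}
We have $\sharp F\le4k_0\Pi'$.
\end{proposition}

\begin{proof}
We may assume that the horizontal direction is parabolic. Cut $Y$ along the horizontal saddle connections joining points of $C'$. Each boundary circle of a cylinder contains one of the $\Pi'$ sectors between consecutive prongs. Hence there are at most $\Pi'/2$ cylinders. By Lemma \ref{see}, it is enough to show that the closure of a cylinder $R$ contains at most $6k_0$ points of $F$ which are not seen from $C'$.

Represent $\bar R$ as the image of a rectangle $[0,c)\times[0,H]$, with $(0,0)$ mapping into $C'$. Choose one preimage of each point of $F\cap\bar R$, and let $\mathcal P$ be the resulting set. The part $[0,c)\times(0,H)$ maps bijectively to $R$, and its marked points all belong to $\mathcal P$. So a non-horizontal segment in the rectangle can be blocked only by points of $\mathcal P$.

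Suppose that $\mathcal P$ is not contained in a line. By Theorem \ref{han}, some $b\in\mathcal P$ lies on at least $\sharp\mathcal P/3$ non-horizontal lines which contain another point of $\mathcal P$. On each of them $b$ sees a point of $\mathcal P$. Lemma \ref{see} gives $\sharp\mathcal P\le6k_0$.

Suppose that $\mathcal P$ is contained in a line $\ell$. If $\ell$ is horizontal, take a point of $C'$ on a horizontal side of the rectangle which is not in $\ell$. It sees all of $\mathcal P$. If $\ell$ is not horizontal, one of the points $(0,0)$ and $(c,0)$ is not on $\ell$. It sees every point of $\mathcal P$ of positive height, and at most one point remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\mathcal A={\rm Area}(\HH/\Gamma)$. By \eqref{SF}, Lemma \ref{quotient}, and Propositions \ref{many} and \ref{few},
\[
\sharp S(\Gamma)\le16(3g-3+n)\min\Bigl\{4k_0+1,\ \frac{\mathcal A^2}{2k_0^2}+3\Bigr\}.
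\]
The first term is at most $5k_0$, which proves the second assertion. The minimum is at most $2\mathcal A^{2/3}+3$: use the first term if $k_0\le\mathcal A^{2/3}/2$, and the second otherwise. Since $2(2\pi)^{2/3}<7$ and $2p-2+k\ge1$, inequality \eqref{area} gives $2\mathcal A^{2/3}+3\le10(2p-2+k)^{2/3}$.
\end{proof}

\section{The conjugate differential near a cusp}\label{cusp}

In this section $(X,\omega)$ is a compact non-arithmetic Veech translation surface, and $Z$ is the set of zeros of $\omega$. Cylinders are open and maximal, so they are bounded by saddle connections joining points of $Z$. We prove the following.

\begin{theorem}\label{oneleaf}
The periodic points in a cylinder of $(X,\omega)$ all lie on one closed geodesic of that cylinder.
\end{theorem}

\subsection{Normalization}
Fix a cylinder direction and a finite set $\Sigma\supset Z$ of periodic points. We choose flat coordinates in which this direction is horizontal and $x,y\in H^1(X,\KK)$. A horizontal cylinder $R$ has circumference $c_R$ and height $H_R$, both in $\KK$ by subsection \ref{periods}.

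A suitable power $T$ of a parabolic affine map fixes $\Sigma$ and all horizontal saddle connections pointwise. On each cylinder it has the form $(x,y)\mapsto(x+by,y)$ with $b>0$, where $y$ is the height above the bottom. Since $bH_R\in c_R\mathbb Z$, we have $b\in\KK$. We rescale $y$ so that $b=1$. Then $\mu_R=H_R/c_R$ is a positive integer, and so is $y/c_R$ for the height $y$ of any point of $\Sigma\cap R$.

Let $\sigma$, $\eta_t$, $\varphi$ and $\rho_t$ be as in subsection \ref{periods}, and put $\alpha_R=c_R^\sigma/c_R\in\mathbb R-\{0\}$. For the heights just described,
\begin{equation}\label{alpha}
H_R^\sigma=\alpha_RH_R,\qquad y^\sigma=\alpha_R\,y .
\end{equation}
The map $T$ is an isomorphism $X_{t+1}\to X_t$, and it pulls the classes $x^\sigma,y^\sigma$ back to $x^\sigma+y^\sigma,y^\sigma$. Therefore $T^*\eta_t=\eta_{t+1}$ and $\varphi(t+1)=\varphi(t)+1$. We write
\[
\varphi(t)=t+\psi(\tau),\qquad\tau=e^{2\pi it},\quad0<|\tau|<1.
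\]

\begin{lemma}\label{energy}
The function $\psi$ is holomorphic at $\tau=0$, and $\im\psi(0)>0$. Moreover, the integrals $\int_R|\rho_t-\alpha_R|^2|\omega_t|^2$ are bounded as $\tau\to0$.
\end{lemma}

\begin{proof}
Here $|\omega_t|^2=\frac i2\omega_t\wedge\bar\omega_t$. The cup product of $x$ and $y$ is $\sum_Rc_RH_R$. By \eqref{alpha}, that of $x^\sigma$ and $y^\sigma$ is $A^\sigma=\sum_R\alpha_R^2c_RH_R>0$. Hence $\int_{X_t}|\eta_t|^2=A^\sigma\,\im\varphi(t)$. The mean of $\rho_t$ over each horizontal closed geodesic of $R$ is $\alpha_R$, and $R$ has area $c_RH_R\,\im t$ in $X_t$. It follows that
\[
\sum_R\int_R|\rho_t-\alpha_R|^2|\omega_t|^2=A^\sigma\,\im\psi(\tau).
\]
The left side is positive, since $\rho_t$ is non-constant. Thus $\psi$ maps the punctured disk into $\HH$. Such a map has a removable singularity at $0$, with value in $\HH$.
\end{proof}

\subsection{Expansions at the cusp}
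A \emph{vertex} is a connected component $v$ of the union of the horizontal saddle connections. Each horizontal cylinder has two \emph{sides}, its bottom and its top, and each side lies at some vertex. We write $\bar\ep$ for the side opposite to $\ep$.

Attach a half-infinite cylinder to $v$ along each side at $v$. This gives a translation surface $(X_v,\omega_v)$, which does not depend on $t$ and retracts onto $v$. Filling in one point for each side gives a compact Riemann surface $\bar X_v$. We call the added points \emph{nodes}. They are simple poles of $\omega_v$.

On each side $\ep$ of $R$, choose a point of $Z$ as origin. Let $z$ be the flat coordinate measured from it, and put $\zeta=\exp(\pm2\pi iz/c_R)$, with the plus sign for a bottom side. Then $\zeta$ is a coordinate at the node. The union of $v$ and the annuli $|\tau|^{\mu_R}<|\zeta|<1$ maps to $X_t$, and this map pulls $\omega_t$ back to $\omega_v$. We pull $\eta_t$ back as well. The result depends only on $\tau$, and the domains on which it is defined exhaust $X_v$ as $\tau\to0$.

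By Lemma \ref{energy}, $\eta_t$ is bounded in $L^2$ on each compact subset of $X_v$. So it is locally bounded and extends holomorphically to $\tau=0$:
\[
\eta_t=\sum_{l\ge0}\tau^l\eta_{v,l},\qquad\eta_{v,l}\text{ holomorphic on }X_v.
\]
Let $W$ be the integral of $\eta_t$ from the origin of $\ep$. On the annulus of $\ep$ we have
\begin{equation}\label{laurent}
W=\alpha_Rz+\sum_{j\in\mathbb Z}a_{\ep,j}(\tau)\,\zeta^j .
\end{equation}
The coefficients are holomorphic at $\tau=0$. Cauchy's estimate on $|\zeta|=1/2$ gives $a_{\ep,j}=O(2^j)$ for $j\ge0$, uniformly for small $\tau$.

Let $\ep$ be the bottom of $R$, and let the origin of the top have coordinates $(x_R,H_R)$. In passing from $\ep$ to $\bar\ep$, we subtract $x_R+tH_R$ from $z$. By \eqref{relative}, we subtract $x_R^\sigma+\varphi(t)H_R^\sigma$ from $W$. The product of the two coordinates $\zeta$ is $\theta_R\tau^{\mu_R}$, where $\theta_R=\exp(2\pi ix_R/c_R)$. Comparing the two expansions \eqref{laurent}, we get
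\begin{gather}
a_{\ep,-j}=\theta_R^{\,j}\,\tau^{j\mu_R}\,a_{\bar\ep,j}\qquad(j\ne0),\label{glue}\\
a_{\ep,0}-a_{\bar\ep,0}=x_R^\sigma-\alpha_Rx_R+\alpha_RH_R\,\psi(\tau).\label{glue0}
\end{gather}
Formula \eqref{glue} also holds with $\ep$ and $\bar\ep$ exchanged. It shows that each $\eta_{v,l}$ is meromorphic on $\bar X_v$. It also shows that $\rho_v=\eta_{v,0}/\omega_v$ is holomorphic at the nodes, with value $\alpha_R$ at a node coming from $R$.

\begin{definition}[Types of vertices]
A vertex $v$ is of type I if $\rho_v$ is non-constant, and of type II otherwise. For a side $\ep$ at a vertex of type I, let $d(\ep)$ be the local degree of $\rho_v$ at the node. Equivalently, $d(\ep)$ is the least $j>0$ with $a_{\ep,j}(0)\neq0$.
\end{definition}

At a vertex of type II we have $W=\alpha_Rz$ for $\tau=0$. So all $a_{\ep,j}(0)$ vanish there, including $a_{\ep,0}(0)$.

\begin{lemma}\label{leading}
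For each vertex $v$ there are an integer $l_v\ge1$ and a non-constant meromorphic function $f_v$ on $\bar X_v$ with the following properties. The function $f_v$ is holomorphic on $X_v$ and vanishes on $\Sigma\cap v$. If $W$ is the integral of $\eta_t$ from any point of $Z\cap v$, then locally uniformly on $X_v$,
\begin{equation}\label{first}
W=W|_{\tau=0}+\tau^{l_v}f_v+O(\tau^{l_v+1}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\eta_{v,l}=0$ for all $l\ge1$, and take a side $\ep$ of a cylinder $R$ at $v$. The coefficients $a_{\ep,j}$ are constant, so those with $j<0$ vanish by \eqref{glue}. Thus $\rho_t$ is given on $R$ by a power series $\alpha_R+O(\zeta)$ which converges for $|\zeta|<1$. Take a dense straight ray in $X_t-Z$ which starts in $R$ and moves away from $\ep$. By analytic continuation, $\rho_t$ is given by the same series along the whole ray, and so tends to $\alpha_R$. By density, $\rho_t$ is constant. This is a contradiction.

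Let $l_v\geq1$ be the least positive index with $\eta_{v,l_v}\ne0$. A path $\delta$ in $v$ between points of $\Sigma$ has $y(\delta)=0$. By \eqref{relative}, $\int_\delta\eta_t$ does not depend on $t$, and hence $\int_\delta\eta_{v,l_v}=0$. Since $X_v$ retracts onto $v$, the form $\eta_{v,l_v}$ has a single-valued primitive $f_v$ which vanishes on $\Sigma\cap v$.
\end{proof}

\subsection{Periodic points in a cylinder}

\begin{proposition}\label{cylinder}
Let $R$ be a horizontal cylinder with sides $\ep$ and $\bar\ep$.
\begin{enumerate}
\item All points of $\Sigma\cap R$ have the same height.
\item If one side is at a vertex of type II, then the other is at a vertex of type I, and $\Sigma\cap R$ is empty.
\item If both sides are at vertices of type I, then $\sharp(\Sigma\cap R)\le d(\ep)+d(\bar\ep)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ep$ be the bottom, and omit the index $R$. Let $P\in\Sigma\cap R$ have coordinates $(x,y)$. Then $r=y/c$ is an integer with $0<r<\mu$. On $X_t$ the point $P$ has $z=x+ty$ and $\zeta=\zeta_P\tau^r$, where $\zeta_P=\exp(2\pi ix/c)$. Put
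\[
U_r(\tau,\xi)=\sum_{j\ge1}a_{\ep,j}(\tau)\,\tau^{jr}\xi^j+\sum_{j\ge1}\theta^ja_{\bar\ep,j}(\tau)\,\tau^{j(\mu-r)}\xi^{-j}.
\]
For $|\xi|=1$ this is holomorphic near $\tau=0$, and it vanishes at $\tau=0$. By \eqref{relative}, \eqref{alpha}, \eqref{laurent} and \eqref{glue},
\begin{equation}\label{point}
a_{\ep,0}(\tau)+U_r(\tau,\zeta_P)=x^\sigma-\alpha x+\alpha y\,\psi(\tau).
\end{equation}
Set $\tau=0$ and take imaginary parts. Together with \eqref{glue0}, this gives
\begin{equation}\label{height}
\im a_{\ep,0}(0)=\alpha y\,\im\psi(0),\qquad\im a_{\bar\ep,0}(0)=\alpha(y-H)\,\im\psi(0).
\end{equation}
Since $\alpha\,\im\psi(0)\neq0$, the height $y$ is determined by $R$. This proves (1).

By \eqref{glue0}, the numbers $a_{\ep,0}(0)$ and $a_{\bar\ep,0}(0)$ cannot both vanish. So the two sides cannot both be at vertices of type II. If one of them is, \eqref{height} gives $y=0$ or $y=H$, which is impossible for $P\in R$. This proves (2).

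For (3), subtract from \eqref{point} its value at $\tau=0$. We find that $\Phi(\tau,\zeta_P)=0$ for all small $\tau$, where
\[
\Phi(\tau,\xi)=a_{\ep,0}(\tau)-a_{\ep,0}(0)-\alpha y\,(\psi(\tau)-\psi(0))+U_r(\tau,\xi).
\]
By (1), $\Phi$ is the same for all $P\in\Sigma\cap R$. The coefficient of $\xi^{d(\ep)}$ has order exactly $d(\ep)r$ in $\tau$, and the coefficients of the higher powers of $\xi$ have larger order. The analogous statement holds for $\xi^{-d(\bar\ep)}$ and the lower powers. Hence the first non-zero Taylor coefficient of $\Phi$ in $\tau$ is a Laurent polynomial in $\xi$ with exponents between $-d(\bar\ep)$ and $d(\ep)$. It has at most $d(\ep)+d(\bar\ep)$ non-zero roots, and the distinct numbers $\zeta_P$ are among them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneleaf}]
Given two periodic points in a cylinder, include them in $\Sigma$ and apply Proposition \ref{cylinder} (1).
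\end{proof}

\section{Upper bound for the number of periodic points}\label{periodic}

\begin{theorem}\label{thmB}
Let $(X,\omega)$ be a compact non-arithmetic Veech translation surface of genus $g$, and let $Z$ be the set of zeros of $\omega$.
\begin{enumerate}
\item In any cylinder direction, at most $4g-4+\sharp Z$ periodic points lie inside the cylinders.
\item The number of all periodic points is at most $8g-8+2\,\sharp Z\le12(g-1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
A non-arithmetic Veech surface $(X,q)$ of type $(g,n)$ has at most $22(g-1)+5n$ periodic points. The same number bounds $\sharp S(\Gamma)$ for every $\Gamma$, and so bounds the number of holomorphic sections of every Veech holomorphic family defined by $(X,q)$.
\end{theorem}

We keep the notation of section \ref{cusp}, and write $m(a)$ for the order of a zero $a\in Z$. Let $\Sigma_{\rm cyl}$, $\Sigma_{\rm I}$ and $\Sigma_{\rm II}$ be the parts of $\Sigma$ lying in the cylinders, in the vertices of type I, and in the vertices of type II.

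\begin{lemma}\label{typeII}
If $v$ is of type II, then $\sharp(\Sigma\cap v)\le\sum_\ep d(\bar\ep)$, where $\ep$ runs over the sides at $v$.
\end{lemma}

\begin{proof}
The numbers $d(\bar\ep)$ are defined by Proposition \ref{cylinder} (2). By Lemma \ref{leading}, $\sharp(\Sigma\cap v)$ is at most the degree of $f_v$, which is the sum of the orders of its poles at the nodes.

Suppose that $f_v$ has a pole of order $j$ at the node of a side $\ep$ of $R$. As $v$ is of type II, \eqref{first} shows that all coefficients of the side $\ep$ have order at least $l_v$ in $\tau$, and that $a_{\ep,-j}$ has order exactly $l_v$. By \eqref{glue}, $a_{\ep,-j}$ has order at least $j\mu_R$, and $a_{\ep,-d(\bar\ep)}$ has order exactly $d(\bar\ep)\mu_R$. Hence $j\mu_R\le l_v\le d(\bar\ep)\mu_R$, and $j\le d(\bar\ep)$.
\end{proof}

\begin{proposition}\label{count1}
We have $\sharp\Sigma_{\rm cyl}+\sharp\Sigma_{\rm II}\le4g-4+\sharp Z$.
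\end{proposition}

\begin{proof}
By Proposition \ref{cylinder} and Lemma \ref{typeII}, the left side is at most the sum of $d(\ep)$ over all sides $\ep$ at vertices of type I. Indeed, each such side is used once: for its cylinder if $\bar\ep$ is at a vertex of type I, and for the vertex of $\bar\ep$ otherwise.

Let $v$ be of type I, and let $g_v$ be the genus of $\bar X_v$. The form $d\rho_v$ has a zero of order $d(\ep)-1$ at the node of $\ep$. Its only poles are at points $a\in Z\cap v$, with order at most $m(a)+1$. Comparing the degrees of the divisors of $d\rho_v$ and $\omega_v$, we get
\[
\sum_\ep(d(\ep)-1)-\sum_{a\in Z\cap v}(m(a)+1)\le2g_v-2=\sum_{a\in Z\cap v}m(a)-\sum_\ep1 .
\]
Thus $\sum_\ep d(\ep)\le\sum_{a\in Z\cap v}(2m(a)+1)$. Now sum over $v$, and use $\sum_{a\in Z}m(a)=2g-2$.
\end{proof}

To count $\Sigma_{\rm I}$, we construct a meromorphic function of small degree on $X_t$. Since $\psi$ is holomorphic at $0$, we have $\varphi'(t)=1+O(\tau)$ and $\varphi''(t)=O(\tau)$. We take $\im t$ so large that $\varphi'(t)\ne0$.

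Let $z$ and $W$ be the integrals of $\omega_t$ and $\eta_t$ along a path which starts at a point of $Z$. Away from the zeros, $(t,z)$ are holomorphic local coordinates on $\widehat M$, and $W$ is a holomorphic function of them. Denoting partial derivatives by subscripts, we define
\[
\mathcal E=W_{tz}^2-W_{zz}W_{tt}-\frac{\varphi''}{\varphi'}\bigl(W_zW_{tz}-W_{zz}W_t\bigr).
\]

\begin{lemma}\label{E}
The function $\mathcal E$ does not depend on the path or on its starting point. It is meromorphic on $X_t$, and has at most $4g-4$ poles counted with multiplicity.
\end{lemma}

\begin{proof}
By \eqref{relative}, another choice gives $\tilde z=z+x+ty$ and $\widetilde W=W+x^\sigma+\varphi(t)y^\sigma$, with constants $x,y\in\KK$. Take the derivatives of $\widetilde W$ with respect to $(t,\tilde z)$. Then $W_z=\widetilde W_z$, $W_{zz}=\widetilde W_{zz}$, and
\begin{gather*}
W_t=\widetilde W_t+y\widetilde W_z-\varphi'y^\sigma,\qquad W_{tz}=\widetilde W_{tz}+y\widetilde W_{zz},\\
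W_{tt}=\widetilde W_{tt}+2y\widetilde W_{tz}+y^2\widetilde W_{zz}-\varphi''y^\sigma.
\end{gather*}
Therefore
\begin{align*}
W_{tz}^2-W_{zz}W_{tt}&=\widetilde W_{tz}^2-\widetilde W_{zz}\widetilde W_{tt}+\varphi''y^\sigma\widetilde W_{zz},\\
W_zW_{tz}-W_{zz}W_t&=\widetilde W_z\widetilde W_{tz}-\widetilde W_{zz}\widetilde W_t+\varphi'y^\sigma\widetilde W_{zz}.
\end{align*}
The two extra terms cancel in $\mathcal E$. So $\mathcal E$ is a well-defined holomorphic function on $X_t-Z$.

Near a zero $a$ of order $m$, start the path at $a$ and write $z=\xi^{m+1}$. Then $W$ is holomorphic in $(t,\xi)$ and vanishes for $\xi=0$. Hence $W_t$ and $W_{tt}$ are $O(\xi)$, while $W_z$ and $W_{tz}$ are $O(\xi^{-m})$, and $W_{zz}=O(\xi^{-2m-1})$. So $\mathcal E$ has a pole of order at most $2m$ at $a$. The sum of the numbers $2m(a)$ is $4g-4$.
\end{proof}

\begin{proposition}\label{count2}
We have $\sharp(\Sigma_{\rm I}-Z)\le4g-4$.
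\end{proposition}

\begin{proof}
Let $v$ be of type I and $P\in(\Sigma\cap v)-Z$. Take a small disk around $P$ in $X_v$. The coordinate $z$ on it does not depend on $t$, and $\partial_t=2\pi i\tau\,\partial_\tau$. Write $l=l_v$ and $\rho_v'=d\rho_v/\omega_v$. By \eqref{first}, $W_t$ and $W_{tz}$ are $O(\tau^l)$, and
\[
W_{zz}=\rho_v'+O(\tau),\qquad W_{tt}=-4\pi^2l^2\tau^lf_v+O(\tau^{l+1}).
\]
Since $\varphi''/\varphi'=O(\tau)$, we obtain
\[
\tau^{-l}\mathcal E\longrightarrow4\pi^2l^2\rho_v'f_v\qquad(\tau\to0),
\]
uniformly on the disk. The limit vanishes at $P$. It is not identically zero, because $\rho_v$ and $f_v$ are non-constant. By Hurwitz's theorem, for small $\tau$ the function $\mathcal E$ has a zero in the disk and is not identically zero.

We may choose the disks around the points of $\Sigma_{\rm I}-Z$ so that they embed disjointly in $X_t$. By Lemma \ref{E}, $\mathcal E$ has at most $4g-4$ zeros on $X_t$.
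\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The finite set $\Sigma\supset Z$ of periodic points was arbitrary. So (1) follows from Proposition \ref{count1}. By Propositions \ref{count1} and \ref{count2},
\[
\sharp\Sigma\le(4g-4+\sharp Z)+(4g-4)+\sharp Z.
\]
Since $\sharp Z\le2g-2$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $q$ is the square of a $1$-form, this form is holomorphic on $\bar X$, and Theorem \ref{thmB} gives the claim. Otherwise, let $(\widehat X,\hat\omega)$ be the orientation double cover of $(\bar X,q)$, and let $\hat g$ be its genus. Every affine map of $(X,q)$ lifts. Hence $(\widehat X,\hat\omega)$ is a non-arithmetic Veech surface, and the preimages of periodic points and of punctures are periodic.

Suppose that on $\bar X$ the differential $q$ has $n_0\le n$ simple poles, $s_1$ zeros of odd order, and $s_2$ zeros of even order. Then $\hat\omega$ has $s_1+2s_2$ zeros, and
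\[
2\hat g-2=4g-4+s_1+n_0,\qquad s_1+2s_2\le4g-4+n_0 .
\]
Let $N$ be the number of periodic points of $X$. Each of them has two preimages, except for at most $s_1$ which have one. The poles are not in $X$, and they give $n_0$ more periodic points of $\widehat X$. By Theorem \ref{thmB},
\[
2N-s_1+n_0\le4(4g-4+s_1+n_0)+2(s_1+2s_2).
\]
Hence
\[
2N\le16(g-1)+7(s_1+2s_2)+3n_0\le44(g-1)+10n_0 .
\]
The last assertion follows from Proposition \ref{sections}, as the points of $S(\Gamma)$ are periodic.
\end{proof}

\section{Examples}\label{examples}

The first two examples show that neither exponent in the first bound of Theorem \ref{thmA} can be lowered. All groups $\Gamma$ in this section are torsion free.

\begin{example}
Let $N\ge5$ be a prime. Let $X$ be the torus $\mathbb R^2/\mathbb Z^2$ with the four points $\frac1N(0,0)$, $\frac1N(1,0)$, $\frac1N(2,0)$ and $\frac1N(0,1)$ removed. An affine map of $X$ induces an affine map of $(\mathbb Z/N\mathbb Z)^2$ of determinant $1$, which permutes the four corresponding points. It preserves the only collinear triple among them, so it fixes $(0,1)$ and the barycenter $(1,0)$ of the triple. If it exchanged $(0,0)$ and $(2,0)$, its determinant would be $-1$.

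Hence the affine group is the principal congruence subgroup of level $N$. For the full Veech group,
\[
2p-2+k=\frac{N(N^2-1)}{12},\qquad k_0=\frac{N^2-1}2 .
\]
The family has type $(1,4)$. Its sections are given by the $N^2-4$ torsion points of order dividing $N$ which lie in $X$. So the exponent $2/3$ is best possible. The linear dependence on $k_0$ is best possible as well, and Theorem \ref{thmC} fails for arithmetic surfaces.
\end{example}

\begin{example}
The curves
\[
y^2=x(x^g-1)(x^g-\lambda),\qquad\lambda\in\mathbb C-\{0,1\},
\]
have genus $g$; compare \cite[Section 6]{Shi12}. The map $u=x^g$ pulls $du^2/(u(u-1)(u-\lambda))$ back to the holomorphic quadratic differential $g^2x^{g-1}dx^2/y^2$. So for $g\ge2$ these curves form a Veech holomorphic family over a base of type $(0,3)$, with $\Gamma$ the congruence subgroup of level $2$. The points with $x=0$, $x=\infty$ or $x^g=1$ give $g+2$ sections. Hence the exponent of $3g-3+n$ cannot be lowered.
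\end{example}

For the non-arithmetic bounds we use coverings. Take a finite cover of a Veech surface which is branched only over periodic points. A subgroup of finite index of the affine group lifts. So the cover is a Veech surface with commensurable Veech group, and preimages of periodic points are periodic.

A finite set of periodic points is fixed pointwise by a subgroup $G$ of finite index of the affine group. Take a torsion free $\Gamma<D(G)$ of finite index. Since $\pi_1(B)$ is free, we can choose the monodromy in $G$. All points of the set then give holomorphic sections.

\begin{example}\label{decagon}
The regular decagon with opposite sides identified is a non-arithmetic Veech surface of genus $2$ \cite{Vee89}. Its two simple zeros and its six Weierstrass points are periodic. An unbranched cover of degree $g-1$ has genus $g$ and at least $8(g-1)$ periodic points.

In the direction perpendicular to a longest diagonal, the six Weierstrass points lie inside the cylinders. So the cover has $6(g-1)=4g-4+\sharp Z$ periodic points inside the cylinders of this direction. Thus Theorem \ref{thmB} (1) is sharp in every genus.
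\end{example}

\begin{example}\label{pentagon}
The double regular pentagon is also a non-arithmetic Veech surface of genus $2$ \cite{Vee89}. Its quotient by the hyperelliptic involution is a sphere with one simple zero and five simple poles. Let $a$ and $b$ generate $(\mathbb Z/2\mathbb Z)^2$, and take the cover with this deck group whose local monodromies at the poles are $a,a,a,b,a+b$. It has genus $2$, and the quadratic differential pulls back to a holomorphic one. The zero has $4$ preimages and the poles have $10$. Passing to unbranched covers, we get for each $g\geq2$ a non-arithmetic Veech surface of type $(g,0)$ with at least $14(g-1)$ periodic points.
\end{example}

By Example \ref{decagon} and Theorem \ref{thmB}, the largest number of periodic points on a non-arithmetic Veech translation surface of genus $g$ lies between $8(g-1)$ and $12(g-1)$. For flat surfaces of type $(g,0)$ it lies between $14(g-1)$ and $22(g-1)$. Our method does not close these gaps.

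\begin{problem}
Are the two maxima equal to $8(g-1)$ and $14(g-1)$?
\end{problem}

\end{document}
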